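\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{reductionrule}{Reduction Rule}

\newcommand{\coc}{\textnormal{\textsc{COC}}}
\newcommand{\cocpw}{\textnormal{\textsc{COC}/$d$+\texttt{pw}-$1$}}
\newcommand{\dcocpw}{\textnormal{$d$-\textsc{COC}/\texttt{pw}-$1$}}

\title{A Simple Kernel for Component Order Connectivity\\ via Distance to Pathwidth One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Component Order Connectivity} (\coc) asks whether at most $k$ vertices can be removed from a graph so that no component has more than $d$ vertices. Greilhuber \& Sharma [\textit{MFCS} 2026] proved that \coc{} has a kernel with $O(d^7|M|^3+d^6|M|^4)$ vertices, where $M$ is a given modulator to pathwidth one. Their proof combines a bound on minimal blocking sets, the expansion lemma, factorizations in a monoid of monotone maps, and a known kernel for the parameter $k+d$.

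We give a short, self-contained proof that needs none of these tools and yields $O(d^5|M|^3+d^4|M|^4)$ vertices. It deletes irrelevant edges at the modulator, and then replaces each stretch of caterpillar that has no edge to the modulator by one clique gadget. As an optional refinement, one use of the expansion lemma lowers the bound to $O(d^5|M|^3)$, which is cubic for every fixed $d$.
\end{abstract}

\section{Introduction}

\subparagraph*{Vertex cover.}
A structural kernel shrinks an instance to a size that depends only on how far the graph is from an easy class, however large the solution may be. The model result is due to Jansen \& Bodlaender~\cite{JB13}: if deleting a given set $M$ leaves a forest, then a \textsc{Vertex Cover} instance can be reduced to $O(|M|^3)$ vertices.

\subparagraph*{Component order connectivity.}
A vertex cover leaves components of one vertex. In \textsc{Component Order Connectivity} (\coc) components of up to $d$ vertices may remain, and we ask whether $k$ deletions suffice. For fixed $d\ge2$ the result above does not carry over. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, there is no polynomial kernel for the distance to forests~\cite{DJ21,GS24}, or even to forests of pathwidth two~\cite{GS24}.

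Greilhuber \& Sharma~\cite{GS26} settled the case of pathwidth one. In their problem \cocpw{} the input includes a set $M$ such that $G-M$ has pathwidth at most one, and the parameter is $d+|M|$. The variant with constant $d$ is \dcocpw. Their main theorem gives kernels with $O(d^7|M|^3+d^6|M|^4)$ and $O(|M|^4)$ vertices, respectively. We know of no other proof of this theorem.

\subparagraph*{Our main result.}
We prove the theorem by a direct argument, with a better dependence on $d$.

\begin{mtheorem}\label{thm:main}
There is a kernel for \cocpw{} with $O(d^5|M|^3+d^4|M|^4)$ vertices. It leaves $d$ unchanged, so for every fixed $d\ge1$ it is a kernel for \dcocpw{} with $O(|M|^4)$ vertices.
\end{mtheorem}

\subparagraph*{Technical challenges.}
The proof in~\cite{GS26} has four parts, and we avoid each of them.
\begin{enumerate}
\item It bounds the number of components of $G-M$ with the expansion lemma. We join all components into one caterpillar at the start.
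\item It shows by a case analysis that minimal blocking sets of caterpillars have size at most two. In our setting, all that is needed is that a subset of a partial order is a chain as soon as its elements are pairwise comparable.
\item It replaces a long caterpillar by a short one that induces the same monotone map, called its essence. This requires factoring the map into generators of a monoid, realizing each generator by a caterpillar, and proving that essences compose and can be exchanged. We use a clique that simply lists the feasible choices at the two ends.
\item It finishes with Xiao's kernel~\cite{Xiao17}. We count the remaining vertices directly.
\end{enumerate}
Unlike the replacement in~\cite{GS26}, our gadget is not a caterpillar, so the output comes with a larger modulator than the input. The definition of a kernel, here as in~\cite{GS26}, permits this.

\subsection{Further Results}
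Changing one reduction rule removes the quartic term. For fixed $d$ this gives the exponent that Jansen \& Bodlaender obtained for $d=1$.

\begin{theorem}\label{thm:cubic}
There is a kernel for \cocpw{} with $O(d^5|M|^3)$ vertices, and for every fixed $d\ge1$ a kernel for \dcocpw{} with $O(|M|^3)$ vertices.
\end{theorem}

Main Theorem~\ref{thm:main} is proved in Sections~\ref{sec:chains} and~\ref{sec:kernel}. Section~\ref{sec:cubic} is needed only for Theorem~\ref{thm:cubic}.

\subsection{Outlook}
The clique gadget can encode any relation between its two ends, monotone or not. It may therefore help with the conjecture of~\cite{GS26} that, for minor-closed classes, bounded minimal blocking sets suffice for a polynomial kernel. Our edge deletion argument, however, depends on the linear arrangement of a caterpillar.

\section{Technical Overview of Main Theorem 1}

\subparagraph*{Blocks and chains.}
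We cut the caterpillar $G-M$ greedily into connected \emph{blocks} of more than $d$ vertices. This is the solution-tight packing of~\cite{GS26}. A solution needs a vertex in every block, and we may assume that the budget allows fewer than $|M|$ further vertices. When one vertex is chosen per block, feasibility can be checked on pairs of consecutive blocks. Feasible choices are thus paths in a layered digraph, and reachability in that digraph is a partial order.

\subparagraph*{Deleting edges to the modulator.}
Suppose that $u\in M$ is adjacent to many blocks. By marking, we find a stretch of blocks in which the neighbors of the undeleted modulator vertices must form a chain. If $u$ is undeleted, then the solution contains a neighbor of $u$ in each half of the stretch, and between these two it can be rerouted along the chain. So an edge from $u$ to the middle of the stretch is irrelevant.

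Counting conflicts of pairs of modulator vertices goes back to~\cite{JB13}. The marking, and the exchange between two deleted neighbors, are adapted from the replacement rule of~\cite{GS26}. We use them only to delete one edge, which separates the modulator from the replacement step. The general plan of deleting edges first and replacing afterwards is familiar from Fomin et al.~\cite{FLMS12}.

\subparagraph*{Finishing the kernel.}
Now few blocks are adjacent to $M$. In each run of other blocks we keep the first and the last, and add a clique with one vertex for each comparable pair of their vertices. The one undeleted clique vertex forces its pair into the solution. This adapts the clause gadget from the textbook reduction of \textsc{3-Sat} to \textsc{Vertex Cover}~\cite{GJ79}. As usual, attaching $d-1$ leaves to each clique vertex lifts it to general $d$.

\section{Preliminaries}

\subparagraph*{Graphs and solutions.}
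Graphs are simple, and $N(X)$ is the open neighborhood of $X$. A \emph{solution} of a graph $H$ is a set $S\subseteq V(H)$ such that every component of $H-S$ has at most $d$ vertices. Equivalently, $S$ meets every connected set of more than $d$ vertices. Hence a solution restricts to a solution of any subgraph, and a vertex outside a solution has at most $d-1$ neighbors outside it.

\subparagraph*{Caterpillars.}
A \emph{caterpillar} consists of a nonempty path, its \emph{spine}, and leaves attached to that path, its \emph{pendants}. Pathwidth at most one is equivalent to every component being a caterpillar, and, following~\cite{GS26}, we define the problems in these terms (Section~\ref{sec:problems}).

\subparagraph*{Kernelization.}
A \emph{kernel} is a polynomial-time algorithm that returns an equivalent instance whose size and parameter are bounded by a computable function of the input parameter. A reduction rule is \emph{safe} if it preserves the answer. Whenever we decide an instance, we return the empty graph with budget $0$ or $-1$. An instance with $d\ge|V(G)|$ is trivial, so we assume $d<|V(G)|$. We write $m=|M|$.

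\section{Blocks and Chains}\label{sec:chains}

We first bring the instance into a convenient form.

\begin{definition}[Normal Instance]
Let $(G,d,k,M)$ be an instance in which $F=G-M$ is a single caterpillar whose spine is cut into $n$ consecutive subpaths. The $i$th subpath runs from $\ell_i$ to $r_i$, and together with its pendants it forms the \emph{block} $B_i$. The instance is \emph{normal} if
\begin{enumerate}
\item[(N1)] each $B_i$ has more than $d$ vertices, but at most $d$ apart from $r_i$ and the pendants of $r_i$, and
\item[(N2)] $n\le k<n+m$.
\end{enumerate}
\end{definition}

Blocks are connected, so by (N1) every solution meets every block. Also by (N1), the set $\{r_1,\dots,r_n\}$ is a solution of $F$.

\begin{lemma}\label{lem:normal}
In polynomial time we can decide a given instance or compute an equivalent normal instance with the same $d$ and $M$.
\end{lemma}
\begin{proof}
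Let $Q_1,\dots,Q_c$ be spines of the components of $G-M$. Add vertices $s_0,\dots,s_c$, each with $d$ new leaves, add edges so that $s_0,Q_1,s_1,\dots,Q_c,s_c$ becomes a path, and increase $k$ by $c+1$. An old solution together with $s_0,\dots,s_c$ is a new solution. Conversely, a new solution meets each of the $c+1$ new stars and restricts to an old solution. So the instances are equivalent.

Walk along the new spine, collecting its vertices with their pendants, and close the current block as soon as it has more than $d$ vertices. Nothing is left over, since $s_c$ has $d$ pendants. This gives (N1). If $k<n$, the answer is no. If $k\ge n+m$, the solution $M\cup\{r_1,\dots,r_n\}$ shows that it is yes.
\end{proof}

From now on the instance is normal. We write
\[
B[i,j]=B_i\cup\dots\cup B_j \qquad\text{and}\qquad B(i,j)=B_{i+1}\cup\dots\cup B_{j-1}.
\]

\begin{definition}[Tracks and Chains]
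A \emph{track} is a sequence $x_i,\dots,x_j$ with $i\le j$ and $x_h\in B_h$, such that $\{x_h,x_{h+1}\}$ is a solution of $F[B_h\cup B_{h+1}]$ whenever $i\le h<j$. We write $x\preceq y$ if some track starts in $x$ and ends in $y$. A \emph{chain} is a set of vertices that are pairwise comparable under $\preceq$.
\end{definition}

The relation $\preceq$ is reachability in an acyclic digraph on $V(F)$, so it is a partial order and can be computed in polynomial time. Distinct vertices of one block are incomparable. By concatenating tracks, every nonempty chain lies on a track from its first to its last vertex.

\begin{lemma}\label{lem:tracks}
Let $i\le j$.
\begin{enumerate}
\item[(a)] If a solution of $F[B[i,j]]$ has exactly one vertex in each block, then it is a track. Hence a solution that contains two incomparable vertices of $B[i,j]$ has at least two vertices in one of $B_i,\dots,B_j$.
\item[(b)] If $P=x_i,\dots,x_j$ is a track, then every component of $F-P$ that meets $B(i,j)$ lies in $B[i,j]$ and has at most $d$ vertices.
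\end{enumerate}
\end{lemma}
\begin{proof}
For (a), restrict the solution to two consecutive blocks.

For (b), let $C$ be such a component. By the definition of a track, it suffices to show that $C\subseteq B_h\cup B_{h+1}$ for some $i\le h<j$. This is clear if $C$ lies in one block. Otherwise $C$ contains an edge leaving a block of $B(i,j)$, that is, an edge $r_h\ell_{h+1}$ with $i\le h<j$. If $x_h$ were a pendant, then $(B_h\setminus\{x_h\})\cup\{\ell_{h+1}\}$ would be a connected set of more than $d$ vertices missed by $\{x_h,x_{h+1}\}$. So $x_h$ is a spine vertex, and by symmetry so is $x_{h+1}$. The component $C$ lies between these two vertices, hence in $B_h\cup B_{h+1}$.
\end{proof}

Part (b) lets us reroute a solution along a chain.

\begin{lemma}[Rerouting]\label{lem:reroute}
Let $i<j$ and $I=B(i,j)$, and let $S\subseteq V(G)$ be such that $S\setminus I$ is a solution of $G-I$. Suppose that $N(M\setminus S)\cap B[i,j]$ is a chain that contains vertices $x\in S\cap B_i$ and $y\in S\cap B_j$. Then $G$ has a solution that agrees with $S$ outside $I$ and has exactly one vertex in each block of $I$.
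\end{lemma}
\begin{proof}
Let $P$ be a track from $x$ to $y$ that contains the chain, and set $S^*=(S\setminus I)\cup P$. We only have to check that $S^*$ is a solution. A component of $G-S^*$ that avoids $I$ has at most $d$ vertices by assumption. Now let $v\in I\setminus P$, and let $C$ be its component in $F-P$. By Lemma~\ref{lem:tracks}(b), we have $|C|\le d$ and $C\subseteq B[i,j]\setminus P$, so $C$ has no neighbor in $M\setminus S$. Thus $N_G(C)\subseteq S^*$, and the component of $v$ in $G-S^*$ is contained in $C$.
\end{proof}

\section{The Polynomial Kernel}\label{sec:kernel}

\subsection{Deleting Edges and Pendants}

Our first two rules delete an edge $e$ between $M$ and $F$. This keeps the instance normal and cannot destroy a solution. To prove safety, we must turn a solution $S$ of $G-e$ with $|S|\le k$ into a solution of $G$ of size at most $k$. Neighborhoods refer to $G$, so a vertex outside $S$ has at most $d$ neighbors outside $S$.

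\begin{definition}[Windows, Chunks and Conflicts]
A \emph{window} of $u\in M$ is a set $W=B[i,j]$ in which exactly $2d+1$ blocks, including $B_i$ and $B_j$, contain a neighbor of $u$. A \emph{middle edge} of $W$ is an edge from $u$ to the $(d+1)$st of these blocks. A \emph{chunk} is a set of one or two vertices of $M$. A chunk $X$ \emph{conflicts with} $W$ if $N(X)\cap W$ is not a chain.
\end{definition}

There are at most $m^2$ chunks. Set $t=m+2d$.

\begin{lemma}\label{lem:hit}
Let $e$ be an edge between $M$ and $F$, and let $S$ be a solution of $G-e$ with $|S|\le k$. Then $S$ meets every chunk that conflicts with $t$ disjoint windows.
\end{lemma}
\begin{proof}
Suppose that $S$ misses such a chunk $X$. At most $2d$ vertices of $N(X)$ lie outside $S$, so at least $m$ of the windows contain two incomparable vertices of $S$. By Lemma~\ref{lem:tracks}(a), each of them has a block with two vertices of $S$. Hence $|S|\ge n+m>k$, a contradiction.
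\end{proof}

\begin{lemma}\label{lem:middle}
Let $e$ be a middle edge of a window $W$ of $u$, and let $S$ be a solution of $G-e$ that meets every chunk conflicting with $W$. Then $G$ has a solution of size at most $|S|$.
\end{lemma}
\begin{proof}
If $u\in S$, then $S$ is a solution of $G$. Otherwise, $u$ has at most $d-1$ neighbors outside $S$ in $G-e$. So $S$ contains neighbors $x\in B_i$ and $y\in B_j$ of $u$, where $B_i$ is among the first $d$ and $B_j$ among the last $d$ blocks of $W$ adjacent to $u$. The set $I=B(i,j)$ contains an end of $e$, so $S\setminus I$ is a solution of $G-I$. Moreover, $N(M\setminus S)\cap W$ is a chain, since two incomparable vertices in it would yield a conflicting chunk inside $M\setminus S$. Now apply Lemma~\ref{lem:reroute}. The resulting solution is no larger than $S$, because $S$ meets every block.
\end{proof}

\begin{reductionrule}\label{rule:window}
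Let $w=m^2t+1$. If $u\in M$ has neighbors in at least $(2d+1)w$ blocks, form $w$ disjoint windows of $u$. For each chunk, mark $t$ of these windows that it conflicts with, or all such windows if there are fewer. Delete a middle edge of an unmarked window.
\end{reductionrule}

A block may still be large, because $r_i$ can have many pendants. Two routine rules deal with this. The first is a variant of the Buss rule~\cite{BG93}.

\begin{reductionrule}\label{rule:buss}
If $u\in M$ has neighbors in exactly $b$ blocks and has at least $b+m+d$ neighbors in $F$, delete an edge between $u$ and $F$.
\end{reductionrule}

\begin{reductionrule}\label{rule:leaf}
If a spine vertex has more than $d$ pendants without a neighbor in $M$, delete one of them.
\end{reductionrule}

\begin{lemma}\label{lem:safe}
Reduction Rules~\ref{rule:window}--\ref{rule:leaf} are safe and keep the instance normal.
\end{lemma}
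\begin{proof}
Each rule passes to a subgraph, so only the backward direction needs proof. Let $S$ be a solution of the reduced graph with $|S|\le k$.

Rule~\ref{rule:window} marks at most $m^2t$ windows, so an unmarked one exists. Every chunk that conflicts with it has marked $t$ windows, and therefore meets $S$ by Lemma~\ref{lem:hit}. So Lemma~\ref{lem:middle} applies.

For Rule~\ref{rule:buss}, suppose that $u\notin S$. Then $S$ has at least $b+m$ vertices in the $b$ blocks adjacent to $u$, and at least $n-b$ in the others. This contradicts (N2). Hence $u\in S$, and $S$ is a solution of $G$.

For Rule~\ref{rule:leaf}, let $v$ be the spine vertex. It keeps at least $d$ neighbors of degree one, so $S$ contains $v$ or one of them. In the latter case, exchange that neighbor for $v$. Either way we obtain a solution of $G$. By (N1), $v$ is some $r_i$, and since it keeps at least $d$ pendants, (N1) still holds.
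\end{proof}

\subsection{Replacing Runs by Cliques}

A block is \emph{free} if it has no neighbor in $M$. A \emph{run} is a maximal set $B[i,j]$ consisting of free blocks.

\begin{reductionrule}\label{rule:clique}
For each run $B[i,j]$ with $j\ge i+2$, do the following once. Blocks, runs and $\preceq$ refer to the normal instance at the start of the rule.
\begin{enumerate}
\item Delete $B(i,j)$.
\item Add a clique $K=\{z_{xy}\mid x\in B_i,\ y\in B_j,\ x\preceq y\}$ of new vertices.
\item Make each $z_{xy}$ adjacent to $x$, to $y$, and to $d-1$ new leaves of its own.
\item Replace $k$ by $k-a+a'$, where $a=j-i+1$ and $a'=|K|+1$.
\end{enumerate}
\end{reductionrule}

\begin{lemma}\label{lem:clique}
Reduction Rule~\ref{rule:clique} is safe.
\end{lemma}
\begin{proof}
Let $H$ and $H'$ be the graphs just before and after one run $R=B[i,j]$ is replaced. Distinct runs are non-adjacent, so the vertices of $R$ have the same neighbors in $H$ as in $F$. Let $R'$ consist of $B_i$, $B_j$ and the new vertices. Then $H-R=H'-R'$, and only $\ell_i$ and $r_j$ can have neighbors in this common part.

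The \emph{star} of $z_{xy}$ consists of $z_{xy}$ and its new leaves. Each star has $d$ vertices and any two are adjacent, so a solution of $H'$ misses at most one star. It also meets $B_i$ and $B_j$, so it has at least $a'$ vertices in $R'$. A solution of $H$ has at least $a$ vertices in $R$. We translate solutions in both directions, without changing the common part and without increasing the excess over these lower bounds. This proves the lemma.

\emph{Case 1: The solution exceeds its lower bound.}
Since $r_i,\dots,r_j$ is a track, the vertex $z_{r_ir_j}$ exists. By (N1), the sets
\[
T=\{\ell_i,r_i,r_{i+1},\dots,r_j\}\qquad\text{and}\qquad T'=\{\ell_i,r_i,r_j\}\cup(K\setminus\{z_{r_ir_j}\})
\]
are solutions of $H[R]$ and $H'[R']$, of sizes at most $a+1$ and $a'+1$. Both contain $\ell_i$ and $r_j$. So we keep the solution on the common part and add $T$ or $T'$, as appropriate.

\emph{Case 2: $S$ is a solution of $H$ with $|S\cap R|=a$.}
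By Lemma~\ref{lem:tracks}(a), the set $S\cap R$ is a track from some $x\in B_i$ to some $y\in B_j$. Let $S'=(S\setminus B(i,j))\cup(K\setminus\{z_{xy}\})$. In $H'-S'$ the star of $z_{xy}$ is a component, the other new leaves are isolated, and the rest is a subgraph of $H-S$. So $S'$ is a solution of $H'$, and $|S'\cap R'|=a'$.

\emph{Case 3: $S'$ is a solution of $H'$ with $|S'\cap R'|=a'$.}
Then $S'$ has exactly one vertex in each of $B_i$ and $B_j$, and it misses the star of some $z_{xy}$. That star has $d$ vertices, so $x,y\in S'$. Let $P$ be a track from $x$ to $y$, and let $S=(S'\setminus R')\cup P$. Components of $H-S$ that meet $B(i,j)$ have at most $d$ vertices by Lemma~\ref{lem:tracks}(b). All other components are subgraphs of $H'-S'$. So $S$ is a solution of $H$, and $|S\cap R|=a$.
\end{proof}

\subsection{The Kernelization Algorithm}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
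Apply Lemma~\ref{lem:normal}, and then apply Rules~\ref{rule:window}--\ref{rule:leaf} exhaustively. Each application takes polynomial time and deletes an edge or a vertex. Let $\mu$ be the number of edges between $M$ and $F$ at this point. As Rules~\ref{rule:window} and~\ref{rule:buss} no longer apply,
\[
\mu\le m\bigl((2d+1)w+m+d\bigr)=O(d^2m^3+dm^4).
\]
By (N1) and Rule~\ref{rule:leaf}, each block has at most $2d+1$ vertices apart from pendants adjacent to $M$. At most $\mu$ blocks are not free, and together they have at most $(2d+2)\mu$ vertices. There are at most $\mu+1$ runs.

Now apply Rule~\ref{rule:clique}, which takes polynomial time, and call the result $(G',k')$. Free blocks have at most $2d+1$ vertices, so each clique has at most $(2d+1)^2$. Hence every run, replaced or not, contributes at most $2(2d+1)+d(2d+1)^2$ vertices. Therefore
\begin{equation}\label{eq:size}
|V(G')|\le m+O\bigl(d^3(\mu+1)\bigr),
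\end{equation}
which is $O(d^5m^3+d^4m^4)$. We have $k'\ge0$ by (N2), and we may cap $k'$ at $|V(G')|$. We output $(G',d,k',M')$ with the trivial modulator $M'=V(G')$. This instance is equivalent to the input by Lemmas~\ref{lem:normal}, \ref{lem:safe} and~\ref{lem:clique}, and its size and parameter are polynomial in $d+m$. No step has changed $d$.
\end{proof}

\section{A Cubic Kernel}\label{sec:cubic}

Rule~\ref{rule:window} spends $m+2d$ windows on every chunk. For chunks that avoid $u$, we can get by with $O(d)$. The reason is that, while $u$ is undeleted, most of its windows can be rerouted independently, as if they were separate components. This allows an exchange argument of the kind used for components by Hols, Kratsch \& Pieterse~\cite{HKP22} and in~\cite{GS26}.

\begin{lemma}[Expansion Lemma {\cite[Lemma 2.18]{Cygan15}}]\label{lem:expansion}
Let $q\ge1$, and consider a bipartite graph with nonempty sides $A$ and $Z$ such that $|Z|\ge q|A|$ and no vertex of $Z$ is isolated. In polynomial time one can find nonempty sets $A'\subseteq A$ and $Z'\subseteq Z$ such that $N(Z')\subseteq A'$ and each vertex of $A'$ can be assigned $q$ of its neighbors in $Z'$, with no vertex of $Z'$ assigned twice.
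\end{lemma}

\begin{reductionrule}\label{rule:expansion}
Let $q=3d+1$ and $w'=mt+qm^2$. If $u\in M$ has neighbors in at least $(2d+1)w'$ blocks, form $w'$ disjoint windows of $u$ and proceed as follows.
\begin{enumerate}
\item For each of the $m$ chunks containing $u$, mark $t$ of these windows that it conflicts with, or all such windows if there are fewer.
\item Find a nonempty set $\mathcal W$ of unmarked windows such that every chunk that conflicts with a window of $\mathcal W$ can be assigned $q$ windows of $\mathcal W$ that it conflicts with, with no window assigned twice.
\item Delete a middle edge $e$ of a window of $\mathcal W$.
\end{enumerate}
\end{reductionrule}

\begin{lemma}
Reduction Rule~\ref{rule:expansion} runs in polynomial time and is safe.
\end{lemma}
\begin{proof}
At least $qm^2$ windows are unmarked. If one of them conflicts with no chunk, it alone forms $\mathcal W$. Otherwise, we obtain $\mathcal W$ by applying Lemma~\ref{lem:expansion} to the conflict relation between chunks and unmarked windows.

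Let $S$ be a solution of $G-e$ with $|S|\le k$. We may assume $u\notin S$, as otherwise $S$ is a solution of $G$. By Step~1 and Lemma~\ref{lem:hit},
\begin{equation}\label{eq:noconflict}
\text{no chunk $X$ with $u\in X\subseteq M\setminus S$ conflicts with a window of $\mathcal W$.}
\end{equation}
Let $\mathcal X$ be the set of chunks that avoid $S$ and conflict with a window of $\mathcal W$. Obtain $S_1$ from $S$ by adding one vertex of each chunk in $\mathcal X$. Then $|S_1|\le k+|\mathcal X|$, and $u\notin S_1$ by~\eqref{eq:noconflict}. The set $S_1$ meets all chunks that conflict with a window of $\mathcal W$, so $N(M\setminus S_1)\cap W$ is a chain for every $W\in\mathcal W$.

We now win back one vertex for each $X\in\mathcal X$. At most $3d$ neighbors of $X\cup\{u\}$ lie outside $S$, so some window $W_X=B[i,j]$ assigned to $X$ contains none of them. Thus $S$ contains neighbors $x\in B_i$ and $y\in B_j$ of $u$, and two incomparable vertices $p,p'\in N(X)\cap W_X$. By~\eqref{eq:noconflict}, the vertex $x$ is comparable with both $p$ and $p'$. If $p$ were in $B_i$, it would equal $x$ and so be comparable with $p'$. Arguing likewise for $p'$ and for $B_j$, we get $p,p'\in B(i,j)$. By Lemma~\ref{lem:tracks}(a), some block of $B(i,j)$ contains two vertices of $S_1$.

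The middle edge $e$ is neither $ux$ nor $uy$, so Lemma~\ref{lem:reroute} applies to $S_1$ in the graph $G-e$. It saves at least one vertex and changes nothing outside $W_X$. The windows $W_X$ are disjoint, so we can do this for all $X\in\mathcal X$ in turn. We end with a solution of $G-e$ of size at most $k$ that agrees with $S_1$ on $M$. Lemma~\ref{lem:middle} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Run the algorithm of Main Theorem~\ref{thm:main} with Rule~\ref{rule:expansion} in place of Rule~\ref{rule:window}. Since $w'=O(dm^2)$, we now have $\mu\le m((2d+1)w'+m+d)=O(d^2m^3)$. By~\eqref{eq:size}, the output has $O(d^5m^3)$ vertices.
\end{proof}

\section{Problem Definitions}\label{sec:problems}

\begin{center}
\fbox{\begin{tabular}{rp{11cm}}
\multicolumn{2}{l}{\cocpw}\\[2pt]
Input: & A graph $G$, integers $d\ge1$ and $k$, and a \emph{modulator} $M\subseteq V(G)$, meaning that every component of $G-M$ is a caterpillar.\\
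Parameter: & $d+|M|$.\\
Question: & Can at most $k$ vertices be deleted from $G$ so that every remaining component has at most $d$ vertices?
\end{tabular}}
\end{center}
In \dcocpw{} the value $d$ is a constant and the parameter is $|M|$.

\end{document}
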